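\documentclass[aip]{revtex4-1}
\usepackage{amsfonts,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ebr}{ebr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Entanglement breaking rank and the continuous Zauner conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandey, Paulsen, Prakash and Rahaman conjectured that the channel $\Phi_t(X)=tX+\frac{1-t}{d}\tr(X)\bb I_d$ has entanglement breaking rank $d^2$ for $0\le t\le\frac1{d+1}$. We show that for $d=4$ this fails at every interior point of the interval. We also prove the conjecture for $d=8$, and show that the rank is $d^2$ for $0\le t\le 4/(d-2)^2$ whenever $d\ge 8$ is the order of a real Hadamard matrix.
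\end{abstract}

\maketitle

\section{Introduction}
A separable state is a mixture of pure product states, and the least number of terms in such a mixture is called its \emph{length} \cite{DTT}. The channels whose Choi matrices are separable are the \emph{entanglement breaking} channels. They are exactly the channels that can be written as $\Phi(X)=\sum_{k=1}^K R_kXR_k^*$ with every $R_k$ of rank one \cite{HSR}. The least such $K$ is the \emph{entanglement breaking rank} $\ebr(\Phi)$, and it equals the length of the Choi matrix.

Pandey, Paulsen, Prakash and Rahaman \cite{PPPR} introduced this rank and studied it for the depolarizing channels
\[
\Phi_t(X)=tX+\frac{1-t}{d}\tr(X)\bb I_d,\qquad X\in\bb M_d,
\]
which are entanglement breaking exactly when $\frac{-1}{d^2-1}\le t\le\frac1{d+1}$ (see Ref.~\cite{HH}). Their main theorem concerns the right endpoint: $\ebr(\Phi_{1/(d+1)})=d^2$ if and only if there is a symmetric informationally-complete POVM (SIC POVM) in dimension $d$. They conjectured that $\ebr(\Phi_t)=d^2$ on all of $[0,\frac1{d+1}]$, and proved this for $d=2,3$.

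Much has since been learned about the endpoint. Iverson, King and Mixon \cite{IKM} identified its rank with the least size of a weighted projective $2$-design, and Jasper and Mixon \cite{JM} bounded it by $d^2+O(d^{1.525})$. Radchenko and Wheeler, building on Refs.~\cite{AFK,RW}, have recently announced a proof of Zauner's conjecture \cite{Zauner} that SIC POVMs exist in all dimensions (see the account in Ref.~\cite{Var}). We shall not use that result.

Less is known about the other values of $t$. Yakymenko \cite{Yak}, who called the problem the \emph{continuous Zauner conjecture}, extended the main theorem of Ref.~\cite{PPPR} to all $t\ne0$, with a pair of mutually unbiased frames in place of the SIC POVM. He also reported unsuccessful numerical searches in dimensions $4$ and $5$. To our knowledge, the equality $\ebr(\Phi_t)=d^2$ has been neither proved nor disproved for any pair $(d,t)$ with $d\ge4$ and $t\notin\{0,\frac1{d+1}\}$.

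We prove that the conjecture is false. In dimension four we decide the equality on the whole entanglement breaking range (Theorem~\ref{thm:four}):
\[
\ebr(\Phi_t)=16\quad\text{if and only if}\quad t=0\ \text{ or }\ t=\tfrac15 .
\]
No covariance is assumed. Since SIC POVMs exist in $\bb C^4$, the conjecture in a given dimension does not follow from Zauner's conjecture in that dimension. This answers a question of Ref.~\cite{PPPR}.

The conjecture nevertheless holds in dimension eight, together with the continuity asked for in Ref.~\cite{PPPR} (Corollary~\ref{cor:eight}). More generally, if $d\ge8$ is the order of a real Hadamard matrix, then
\[
\ebr(\Phi_t)=d^2\qquad\text{for }\ 0\le t\le \frac{4}{(d-2)^2}
\]
(Theorem~\ref{thm:had}). The vectors we use have the shape that Jedwab and Wiebe \cite{JW} used to construct Hoggar's lines \cite{Hoggar}. They showed that vectors of this shape give SIC POVMs only for $d=2,3,8$. Taking two different families of such vectors gives minimal representations in infinitely many dimensions.

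In Section~\ref{sec:low} we show that $\ebr(\Phi_t)\le20$ for $d=4$ and $0<t<\frac15$, and we treat negative $t$ for $d=3$. This determines all pairs $(d,t)$ with $d\le4$ and $\ebr(\Phi_t)=d^2$. We do not decide the conjecture in dimensions other than $2,3,4,8$.

\section{Preliminaries}
We write inner products as $u^*v$, and let $F$ be the flip $u\otimes v\mapsto v\otimes u$ on $\bb C^d\otimes\bb C^d$. Throughout, $t\in[\frac{-1}{d^2-1},\frac1{d+1}]$. We always have $\ebr(\Phi_t)\ge d^2$. For $t\neq0$ this holds because $\Phi_t$ is invertible, while each rank one Kraus operator contributes a map of rank one. For $t=0$ the Choi matrix is a multiple of the identity, and $\ebr(\Phi_0)=d^2$.

\begin{conj}[Ref.~\cite{PPPR}]\label{conj}
For $0\le t\le\frac1{d+1}$ we have $\ebr(\Phi_t)=d^2$. Moreover, there are unit vectors $x_i,y_i\in\bb C^d$, depending continuously on $t$, such that
\begin{equation}\label{eq:kraus}
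\Phi_t(X)=\frac1d\sum_{i=1}^{d^2}(x_iy_i^*)X(x_iy_i^*)^*,\qquad X\in\bb M_d .
\end{equation}
\end{conj}

Our lower bound starts from the following result.

\begin{theorem}[Ref.~\cite{Yak}, Theorem 1]\label{thm:yak}
Suppose that $t\ne0$ and $\ebr(\Phi_t)=d^2$. Then there are unit vectors $x_i,y_i\in\bb C^d$, $1\le i\le d^2$, such that
\begin{equation}\label{eq:werner}
\sum_i x_ix_i^*\otimes y_iy_i^*=(1-t)\bb I_{d^2}+tdF,
\end{equation}
and such that, with $c=\sqrt{(1+(d^2-1)t)/d}$ and for all $i\ne j$,
\begin{equation}\label{eq:muf}
x_i^*y_i=c,\qquad |x_i^*y_j|^2=\frac{1-t}{d},\qquad (x_i^*x_j)(y_j^*y_i)=t .
\end{equation}
\end{theorem}

For the constructions we use a sufficient condition.

\begin{lemma}\label{lem:gram}
Let $t\ge0$, and let $x_i,y_i$, $1\le i\le d^2$, be unit vectors with $(x_i^*x_j)(y_j^*y_i)=t$ for $i\ne j$. If $\sum_ix_iy_i^*$ is a multiple of $\bb I_d$, then \eqref{eq:kraus} holds.
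\end{lemma}

\begin{proof}
The Gram matrix of the operators $R_i=x_iy_i^*$ has diagonal entries $1$ and off-diagonal entries $t$. Hence the map $B\mapsto\sum_i\tr(R_i^*B)R_i$ has eigenvalue $1-t+td^2$ at $\sum_iR_i\neq0$, and eigenvalue $1-t$ on the orthogonal complement. So it is the map $B\mapsto(1-t)B+td\tr(B)\bb I_d$. In terms of entries,
\[
\sum_i(R_i)_{kl}\overline{(R_i)_{k'l'}}=(1-t)\delta_{kk'}\delta_{ll'}+td\,\delta_{kl}\delta_{k'l'} .
\]
Multiplying by $X_{ll'}/d$ and summing over $l,l'$ gives \eqref{eq:kraus}.
\end{proof}

\section{Hadamard matrices}
To a pair $(\alpha,\beta)\in\bb C^2$ we attach real \emph{coordinates} $a=(a_1,a_2,a_3,a_4)$ by
\[
a_3+\ii a_4=\frac{2\alpha\bar\beta}{\sqrt d},\qquad a_1=|\alpha|^2+a_3,\qquad a_2=|\beta|^2+a_3 .
\]
Suppose that $a\in\bb R^4$ satisfies
\begin{equation}\label{eq:adm}
a_1+a_2-a_3=1,\qquad a_3^2+a_4^2=\frac4d(1-a_1)(1-a_2).
\end{equation}
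If $a_2<1$, then $a$ is the coordinate vector of $\alpha=\sqrt{1-a_2}$, $\beta=\sqrt d\,(a_3-\ii a_4)/(2\alpha)$. If $a_1<1$, it is the coordinate vector of $\beta=\sqrt{1-a_1}$, $\alpha=\sqrt d\,(a_3+\ii a_4)/(2\beta)$. Each of these choices is continuous in $a$.

\begin{prop}\label{prop:had}
Let $H$ be a real Hadamard matrix of order $d$, let $e_k$ be the standard basis vectors, and let $f_l$ be the columns of $H/\sqrt d$. Suppose that the coordinates $a$ of $(\alpha,\beta)$ and $b$ of $(\alpha',\beta')$ both satisfy \eqref{eq:adm}, and that $a_mb_m=t\ge0$ for $1\le m\le4$. Then \eqref{eq:kraus} holds for the unit vectors
\[
x_{kl}=\alpha e_k+\beta H_{kl}f_l,\qquad y_{kl}=\alpha' e_k+\beta' H_{kl}f_l,\qquad 1\le k,l\le d .
\]
\end{prop}

\begin{proof}
Put $\theta=H_{kl}H_{k'l}H_{kl'}H_{k'l'}\in\{\pm1\}$. Since $e_k^*f_l=H_{kl}/\sqrt d$,
\[
H_{kl}H_{k'l}\;x_{kl}^*x_{k'l'}=|\alpha|^2\delta_{kk'}+|\beta|^2\delta_{ll'}+\frac{\alpha\bar\beta+\theta\bar\alpha\beta}{\sqrt d}.
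\]
The right side is $a_1+a_2-a_3=1$ if $(k,l)=(k',l')$. It is $a_1$ if only $k=k'$, and $a_2$ if only $l=l'$. Otherwise it is $a_3$ or $\ii a_4$, according as $\theta=1$ or $\theta=-1$. The same holds for the $y_{kl}$ with $b$ in place of $a$, so $(x_{kl}^*x_{k'l'})(y_{k'l'}^*y_{kl})=t$ for distinct indices. Finally, $\sum_{k,l}H_{kl}e_kf_l^*=\sqrt d\,\bb I_d$, so $\sum_{k,l}x_{kl}y_{kl}^*$ is a multiple of $\bb I_d$. Now apply Lemma~\ref{lem:gram}.
\end{proof}

\begin{theorem}\label{thm:had}
Let $d\ge8$ be the order of a real Hadamard matrix. Then $\ebr(\Phi_t)=d^2$ for $0\le t\le4/(d-2)^2$. On this interval \eqref{eq:kraus} holds with unit vectors that depend continuously on $t$.
\end{theorem}

\begin{proof}
Put $\nu=1-4/d\ge\frac12$, so that the condition on $t$ reads $\sqrt t\le\frac{1-\nu}{1+\nu}$. Then
\[
1-\nu-(1+\nu)t-2\nu\sqrt t=(1+\sqrt t)\bigl(1-\nu-(1+\nu)\sqrt t\bigr)\ge0 .
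\]
Hence there are continuous functions $0\le\sigma\le\sigma'$ of $t$ with
\begin{equation}\label{eq:sigma}
\sigma\sigma'=t,\qquad \nu(\sigma+\sigma')=1-\nu-(1+\nu)t .
\end{equation}
These equations give $\nu(1+\sigma)(1+\sigma')=1-t$. Since $t\le\frac19$, we have $\nu(1-t)\ge4t$. So there are also continuous functions $0\le w\le w'$ with
\[
w+w'=1-t,\qquad ww'=t(1-t)/\nu=t(1+\sigma)(1+\sigma').
\]
Let $\rho=(1+\sigma)/(1+\sigma')$, and define
\begin{align*}
a&=\Bigl(\frac{w'}{1+\sigma'},\ \frac{w}{1+\sigma'},\ -\sigma'\rho,\ \rho\sqrt{t(\nu+(1+\nu)\sigma')}\Bigr),\\
b&=\Bigl(\frac{w}{1+\sigma},\ \frac{w'}{1+\sigma},\ -\sigma\rho^{-1},\ \rho^{-1}\sqrt{t(\nu+(1+\nu)\sigma)}\Bigr).
\end{align*}
We check \eqref{eq:adm} for $a$. First, $a_1+a_2-a_3=(1-t+\sigma'+t)/(1+\sigma')=1$. It follows that
\[
(1-a_1)(1-a_2)=a_1a_2-a_3=\rho(t+\sigma')=\rho^2\sigma'(1+\sigma').
\]
On the other hand, by \eqref{eq:sigma},
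\[
a_3^2+a_4^2=\rho^2\sigma'\bigl(\sigma'+\nu\sigma+(1+\nu)t\bigr)=(1-\nu)\rho^2\sigma'(1+\sigma').
\]
So $a$ satisfies \eqref{eq:adm}. Interchanging primed and unprimed letters shows that $b$ does too.

By construction $a_1b_1=a_2b_2=a_3b_3=t$. Also $a_4b_4=t$, because
\[
(\nu+(1+\nu)\sigma)(\nu+(1+\nu)\sigma')=\nu^2+(1+\nu)\bigl(1-\nu-(1+\nu)t\bigr)+(1+\nu)^2t=1 .
\]
Since $a_2,b_1\le w\le\frac12$, the vectors $a$ and $b$ are the coordinates of pairs that depend continuously on $t$. Proposition~\ref{prop:had} completes the proof.
\end{proof}

The theorem applies, for instance, to every $d=2^m\ge8$. When $d=8$ we have $4/(d-2)^2=1/(d+1)$, which gives the following.

\begin{cor}\label{cor:eight}
Conjecture~\ref{conj} is true for $d=8$.
\end{cor}

For $d=8$ and $t=\frac19$ the formulas give $a=b=\frac13(1,1,-1,1)$, and we recover Hoggar's lines in the form of Ref.~\cite{JW}. At $t=0$ the vectors $x_{kl}\otimes y_{kl}$ form an orthonormal product basis.

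\section{The planes of a minimal representation}\label{sec:planes}
In this section $d\geq2$ is arbitrary, $t\notin\{0,\frac1{d+1}\}$, and $x_j,y_j$ are as in Theorem~\ref{thm:yak}. Since
\[
1-c^2=(d-1)\frac{1-(d+1)t}{d}>0,
\]
the vectors $x_j$ and $y_j$ span a plane $E_j$. We study the relative position of these planes.

\begin{prop}\label{prop:planes}
There are isometries $A_j=[\,p_j\ q_j\,]:\bb C^2\to\bb C^d$ and unit vectors $x,y\in\bb C^2$ such that $x_j=A_jx$ and $y_j=A_jy$ for all $j$, and such that the following hold.
\begin{enumerate}
\item[(a)] $\sum_jA_jmA_j^*=d\tr(m)\bb I_d$ for all $m\in\bb M_2$.
\item[(b)] For $i\ne j$ we have $A_i^*A_j=u_{ij}h_{ij}$, where $|u_{ij}|=1$ and $h_{ij}$ is Hermitian with $\det h_{ij}=\frac{-1}{d-1}$.
\item[(c)] $(x^*h_{ij}x)(y^*h_{ij}y)=t$ for $i\ne j$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p_j=(x_j+y_j)/\sqrt{2+2c}$ and $q_j=(x_j-y_j)/\sqrt{2-2c}$. The partial traces of \eqref{eq:werner} give $\sum_jx_jx_j^*=\sum_jy_jy_j^*=d\bb I_d$. By \eqref{eq:muf}, the matrix $\sum_jx_jy_j^*$ has trace $d^2c$ and squared Hilbert--Schmidt norm $d^3c^2$. By the equality case of the Cauchy--Schwarz inequality it equals $dc\bb I_d$. This proves (a).

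The right side of \eqref{eq:werner} is invertible, and its inverse is a multiple of $(1-t)\bb I_{d^2}-tdF$. So the $x_j\otimes y_j$ form a basis that is orthogonal for the form defined by this operator. With $\lambda=(1-t)/d$, this says that for $i\ne j$,
\[
\lambda\,(x_i^*x_j)(y_i^*y_j)=t\,(x_i^*y_j)(y_i^*x_j).
\]
Write $x_i^*x_j=ug$ with $|u|=1$ and $g>0$, and write $x_i^*y_j=uk$. By \eqref{eq:muf}, $y_i^*y_j=ut/g$ and $|k|^2=\lambda$. The last display then gives $y_i^*x_j=u\bar k$. Thus
\[
[\,x_i\ y_i\,]^*[\,x_j\ y_j\,]=u\begin{bmatrix}g&k\\ \bar k&t/g\end{bmatrix}.
\]
Passing to the columns $p_j,q_j$ is a fixed congruence, which divides determinants by $1-c^2$. Since $(t-\lambda)/(1-c^2)=-1/(d-1)$, we obtain (b) and (c).
\end{proof}

The pair $(u_{ij},h_{ij})$ is determined up to a common sign. All of the above persists if we \emph{rephase}, that is, multiply each $A_j$ by its own scalar of modulus one. It also persists if we replace $A_j,x,y$ by $A_jU,U^*x,U^*y$ for one unitary $U\in\bb M_2$.

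\begin{lemma}\label{lem:wedge}
Let $\omega_j=p_j\otimes q_j-q_j\otimes p_j$. Then
\[
\sum_j\omega_j(p_j\otimes p_j)^*=0,\qquad \sum_j\omega_j(p_j\otimes q_j)^*=\frac d{d-1}(\bb I_{d^2}-F).
\]
\end{lemma}

\begin{proof}
Let $\xi\in\bb C^2$ be a unit vector and $z_j=A_j\xi$. For $i\neq j$ we have $\omega_i^*\omega_j=2\det(A_i^*A_j)=-2u_{ij}^2/(d-1)$ and $z_j^*z_i\in\bar u_{ij}\bb R$. Hence the squared Hilbert--Schmidt norm of $\sum_j\omega_j(z_j\otimes z_j)^*$ is
\[
\sum_{i,j}(\omega_i^*\omega_j)(z_j^*z_i)^2=2d^2-\frac2{d-1}\sum_{i\ne j}|z_j^*z_i|^2=0,
\]
by Proposition~\ref{prop:planes}(a). This proves the first identity. By polarization in $\xi$, it also gives $\sum_j\omega_j(p_j\otimes q_j+q_j\otimes p_j)^*=0$.

Multiplying \eqref{eq:werner} on both sides by $\bb I_{d^2}-F$ shows that $\sum_j\omega_j\omega_j^*$ is a multiple of $\bb I_{d^2}-F$. Comparing traces, the multiple is $2d/(d-1)$. Averaging the last two sums gives the second identity.
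\end{proof}

\begin{definition}
The family $(A_j)$ is \emph{reducible} if there are a unit vector $\xi\in\bb C^2$ and a subspace $0\ne V\ne\bb C^d$ such that every $A_j\xi$ lies in $V\cup V^\perp$. Otherwise it is \emph{irreducible}.
\end{definition}

\begin{lemma}\label{lem:irr}
Let $(A_j)$ be irreducible. If $M,N\in\bb M_d$ satisfy $Mp_j+Nq_j\in E_j$ for all $j$, then $M$ and $N$ are multiples of $\bb I_d$.
\end{lemma}

\begin{proof}
For Hermitian $m\in\bb M_2$, define a map $\cl A_m$ from $\bb R^{d^2}$ to the real Hilbert space of Hermitian $d\times d$ matrices by $\cl A_m(f)=\sum_jf(j)A_jmA_j^*$. The $(i,j)$ entry of $\cl A_m^T\cl A_{m'}$ is $\tr(mA_i^*A_jm'A_j^*A_i)$. For $i\ne j$ this entry and the $(j,i)$ entry both equal $\tr(mh_{ij}m'h_{ij})$. So $\cl A_m^T\cl A_{m'}$ is symmetric.

Put $\cl P=\cl A_{xx^*}$. By \eqref{eq:werner}, $\cl A_{yy^*}\cl P^T=d\Phi_t$, so $\cl P$ is invertible. Let $\cl L_m=\cl A_m\cl P^{-1}$. Then $\cl L_m^T\cl L_{m'}$ is symmetric for all $m,m'$, and $\cl L_{xx^*}$ is the identity. Hence the $\cl L_m$ are symmetric and commute. By Proposition~\ref{prop:planes}(a), $\cl L_m(\bb I_d)=\tr(m)\bb I_d$.

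Choose an orthonormal basis $B_1=\bb I_d/\sqrt d,B_2,\dots,B_{d^2}$ of common eigenvectors, and define Hermitian $C_k\in\bb M_2$ by $\cl L_m(B_k)=\tr(mC_k)B_k$. With $\theta_k=\cl P^T(B_k)$ we get $\cl A_m^T(B_k)=\tr(mC_k)\theta_k$, that is,
\[
A_j^*B_kA_j=\theta_k(j)\,C_k .
\]
Each $B_k$ is scalar or traceless, so it is an eigenvector of $\cl P\cl P^T=d\,\cl L_{yy^*}^{-1}\Phi_t$. Therefore the vectors $\theta_k$ are orthogonal.

Expanding $M$ and $N$ in the basis $B_k$, we write $Mp_j+Nq_j=\sum_kB_kA_j\xi_k$ with $\xi_k\in\bb C^2$. For arbitrary $\xi_k$, Proposition~\ref{prop:planes}(a) and the orthogonality of the $\theta_k$ give
\[
\sum_j\Bigl\|(\bb I_d-A_jA_j^*)\sum_kB_kA_j\xi_k\Bigr\|^2=\sum_k\xi_k^*D_k\xi_k,\qquad D_k=d\bb I_2-\|\theta_k\|^2C_k^2 .
\]
In particular each $D_k\ge0$. If $M$ or $N$ is not scalar, then $D_k$ is singular for some $k>1$. Choose a unit eigenvector $\xi$ of $C_k$ in $\ker D_k$. The display gives $B_kA_j\xi\in E_j$, and so $B_kA_j\xi=\theta_k(j)A_jC_k\xi$ for all $j$. Thus every $A_j\xi$ is an eigenvector of the non-scalar Hermitian matrix $B_k$. Taking $V$ to be an eigenspace of $B_k$ contradicts irreducibility.
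\end{proof}

\section{Dimension four}
We now take $d=4$. We show that an irreducible family must be an orbit of the two-qubit Pauli group, and that such orbits and reducible families are both impossible. Let $\sigma_0=\bb I_2$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For SIC POVMs, the nonexistence of such an orbit is due to Godsil and Roy \cite{GR}.

\begin{lemma}\label{lem:pauli}
Let $t\ne0$. There are no unit vectors $v,w\in\bb C^2\otimes\bb C^2$ with $(v^*Sv)(w^*Sw)=t$ for all fifteen matrices $S=\sigma_a\otimes\sigma_b\ne\bb I_4$.
\end{lemma}

\begin{proof}
For $1\le a,b\le3$ let $r_a=v^*(\sigma_a\otimes\bb I_2)v$ and $K_{ab}=v^*(\sigma_a\otimes\sigma_b)v$. Then
\[
KK^T=(1-\|r\|^2)\bb I_3+rr^T .
\]
Indeed, this identity is preserved by local unitaries. For $v$ in Schmidt form it is immediate, since then $r=(0,0,\cos\phi)$ and $K=\diag(\sin\phi,-\sin\phi,1)$.

Suppose that $v,w$ exist, and let $a\ne a'$. The four nonzero real numbers
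\[
K_{a1}K_{a'1},\quad K_{a2}K_{a'2},\quad K_{a3}K_{a'3},\quad -r_ar_{a'}
\]
have sum zero. The same identity for $w$ shows that their reciprocals have sum zero. So they are the roots of an even quartic, and their product is positive. With $\pi_a=r_aK_{a1}K_{a2}K_{a3}$, this says that $\pi_a\pi_{a'}<0$. But three real numbers cannot have pairwise opposite signs.
\end{proof}

\begin{prop}\label{prop:irr}
For $d=4$, the family $(A_j)$ of Proposition~\ref{prop:planes} cannot be irreducible.
\end{prop}

\begin{proof}
We first construct a unitary that carries $A_i$ to $A_j$. For $i\ne j$ put $s=\tr h_{ij}$, $\tilde h=s\bb I_2-h_{ij}$ and $B=\bar u_{ij}A_j$, and let
\[
S_{ij}=\tfrac32\bigl(A_i\tilde hA_i^*+B\tilde hB^*+A_iB^*+BA_i^*-s\bb I_4\bigr).
\]
This matrix is Hermitian and traceless. Since $A_i^*B=h_{ij}$ and $\tilde hh_{ij}=-\frac13\bb I_2$, we have $S_{ij}A_i=B$ and $S_{ij}B=A_i$. On $(E_i+E_j)^\perp$ it acts as $-\frac32s$. If that space is nonzero, then $E_i\cap E_j\neq0$, so $h_{ij}$ has eigenvalues $\pm(1,-\frac13)$ and $\frac32s=\pm1$. In every case $S_{ij}^2=\bb I_4$.

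Put $W_{ij}=u_{ij}S_{ij}$ and $W_{ii}=\bb I_4$, so that $W_{ij}A_i=A_j$. We claim that
\begin{equation}\label{eq:claim}
\sum_jW_{ij}v\,p_j^*=\sum_jW_{ij}v\,q_j^*=0\qquad\text{for all }v\in E_i^\perp .
\end{equation}
Interchanging the columns of all the $A_j$ does not change $W_{ij}$, so it suffices to treat the first sum. That sum is unchanged by rephasing the $A_j$ with $j\ne i$, so we may assume that every $h_j=A_i^*A_j$ is Hermitian. Then for $j\neq i$,
\[
W_{ij}v=\tfrac32\bigl(A_j\tilde h_jA_j^*v+A_iA_j^*v-\tr(h_j)v\bigr).
\]
Put $\iota_j(z)=(z^*q_j)p_j-(z^*p_j)q_j$. For $z\in E_i$ we have $z^*v=0$, and Lemma~\ref{lem:wedge} gives
\[
\sum_{j\neq i}(p_j^*v)\,\iota_j(z)p_j^*=0,\qquad \sum_{j\neq i}(q_j^*v)\,\iota_j(z)p_j^*=-\tfrac43\,vz^* .
\]
Now $A_j\tilde h_j=[\,\iota_j(q_i)\ \ {-\iota_j(p_i)}\,]$, and $p_i^*\iota_j(q_i)=\det h_j=-\frac13$ for $j\ne i$. Therefore
\[
\sum_{j\ne i}A_j\tilde h_jA_j^*v\,p_j^*=\tfrac43\,vp_i^*,\qquad \sum_{j\ne i}A_j^*v\,p_j^*=0 .
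\]
Proposition~\ref{prop:planes}(a) gives $\sum_{j\ne i}\tr(h_j)p_j^*=4p_i^*-2p_i^*$. So the first sum in \eqref{eq:claim} is $\bigl(1+\frac32(\frac43-2)\bigr)vp_i^*=0$, as claimed.

Now suppose that $(A_j)$ is irreducible, and let $\cl N$ be the kernel of the map
\[
\bigoplus_{j=1}^{16}E_j^\perp\to\bb M_4\oplus\bb M_4,\qquad (z_j)\mapsto\Bigl(\sum_jz_jp_j^*,\ \sum_jz_jq_j^*\Bigr).
\]
Both spaces have dimension $32$. The adjoint sends $(M,N)$ to the projections of $Mp_j+Nq_j$ onto $E_j^\perp$, so its kernel has dimension two by Lemma~\ref{lem:irr}. Hence $\dim\cl N=2$.

By \eqref{eq:claim}, the injective map $v\mapsto(W_{ij}v)_j$ sends $E_i^\perp$ into $\cl N$, and hence onto it. So every $(z_j)\in\cl N$ satisfies $z_j=W_{ij}z_i$ for all $i,j$. Taking $z_j=W_{1j}v$ shows that $W_{1j}=W_{ij}W_{1i}$ on $E_1^\perp$. The same holds on $E_1$, since both sides carry $A_1$ to $A_j$.

Rephase so that all $u_{1j}=1$, and put $S_j=W_{1j}$. These are Hermitian unitaries with $S_1=\bb I_4$ and $S_jS_i=u_{ij}S_{ij}$ for $i\ne j$. Taking traces shows that they form an orthogonal basis of $\bb M_4$. Taking adjoints shows that they commute up to scalars, and these scalars are $\pm1$ because $S_j^2=\bb I_4$.

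Thus the $S_j$ are joint eigenvectors of the conjugations $X\mapsto S_kXS_k$. No two of them have the same joint eigenvalues, since otherwise their product would be scalar. It follows that each product $S_iS_j$ is a multiple of some $S_k$.

Choose an anticommuting pair among the $S_j$. After a unitary change of basis it is $\sigma_1\otimes\bb I_2,\ \sigma_3\otimes\bb I_2$. The $S_j$ that commute with both span $\bb I_2\otimes\bb M_2$, so they include an anticommuting pair, which we may take to be $\bb I_2\otimes\sigma_1,\ \bb I_2\otimes\sigma_3$. Hence the $S_j$ are, up to sign, the sixteen matrices $\sigma_a\otimes\sigma_b$. Since $x_j=S_jx_1$ and $y_j=S_jy_1$, the last relation in \eqref{eq:muf} contradicts Lemma~\ref{lem:pauli}.
\end{proof}

In the first case of the next proof, twelve of the planes are described by permutations of the other four. A similar device appears in Li's classification of the SIC POVMs in $\bb C^4$ \cite{Li}.

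\begin{prop}\label{prop:red}
For $d=4$, the family $(A_j)$ of Proposition~\ref{prop:planes} cannot be reducible.
\end{prop}

\begin{proof}
Suppose that it is. After a change of basis in $\bb C^2$, every $p_j$ lies in $V\cup V^\perp$. Choose such a $V\neq0$ of least dimension, so that $\dim V\le2$. By Proposition~\ref{prop:planes}(a), the sum of $p_jp_j^*$ over $p_j\in V$ is four times the projection onto $V$. In particular there are $4\dim V$ such indices. The same holds for $V^\perp$. By Proposition~\ref{prop:planes}(b),
\begin{equation}\label{eq:cross}
|p_j^*q_l|^2=|q_j^*p_l|^2=\tfrac13\qquad\text{whenever } p_j^*p_l=0 .
\end{equation}

Some $h_{jl}$ has upper left entry zero, so by Proposition~\ref{prop:planes}(c) neither $x$ nor $y$ is a multiple of $(1,0)^T$. Hence they are multiples of $(\ell,\sqrt3)^T$ and $(\ell',\sqrt3)^T$, where $\ell=X+\ii Y$ and $\ell'=X'+\ii Y'$. For a Hermitian matrix $h=\left[\begin{smallmatrix}\gamma&\eta\\ \bar\eta&\delta\end{smallmatrix}\right]$ put
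\[
g(h)=|\ell|^2\gamma+2\sqrt3\re(\bar\ell\eta)+3\delta,
\]
and define $g'(h)$ in the same way from $\ell'$. Then $g(h_{ij})g'(h_{ij})$ is a constant $T\ne0$ for $i\ne j$. We are free to multiply all the $p_j$ by a common phase, which rotates $\ell$ and $\ell'$ together. We shall show that, for a suitable phase,
\begin{equation}\label{eq:final}
(|\ell|^2-1)(|\ell'|^2-1)=T,\qquad X'=-X,\qquad 1-X^2=YY'=T/4 .
\end{equation}
These equations give $T=(Y^2-YY')(Y'^2-YY')=-T(Y-Y')^2/4$, which is impossible for $T\ne0$.

\medskip
\emph{Case 1: $\dim V=1$.} Choose the common phase so that $X'=-X$. Relabel and rephase so that $p_1=\dots=p_4=e$ spans $V$. For distinct $j,k\le4$ we have $A_j^*A_k=\diag(1,q_j^*q_k)$, and Proposition~\ref{prop:planes}(b) forces $q_j^*q_k=-\frac13$. This gives the first equation of \eqref{eq:final}. In a suitable orthonormal basis of $e^\perp$,
\[
\sqrt3q_1=(1,1,1),\quad \sqrt3q_2=(-1,-1,1),\quad \sqrt3q_3=(1,-1,-1),\quad \sqrt3q_4=(-1,1,-1).
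\]
Let $G$ be the group of the $24$ unitaries that fix $e$ and permute $q_1,\dots,q_4$.

Fix $l>4$. By \eqref{eq:cross} we may rephase $A_l$ so that $e^*q_l=1/\sqrt3$. Then for $j\le4$,
\[
A_j^*A_l=u_j\begin{bmatrix}0&\bar u_j/\sqrt3\\ u_j/\sqrt3&\delta_j\end{bmatrix},\qquad |u_j|=1,\quad\delta_j\in\bb R .
\]
We have $\sum_{j\le4}q_j=0$, and $\sum_{j\le4}q_jq_j^*$ is $\frac43$ times the projection onto $e^\perp$. Hence
\[
\sum_ju_j^2=0,\qquad\sum_ju_j\delta_j=0,\qquad\sum_j\delta_j^2=\tfrac89 .
\]
Four numbers of modulus one with sum zero form two antipodal pairs. Replacing $A_l$ by $UA_l$ with $U\in G$ permutes the index $j$. After doing so, and choosing the signs of the pairs $(u_j,\delta_j)$, we have $u_2=\ii u_1$ and $u_4=\ii u_3$. Then
\[
u_1(\delta_1+\ii\delta_2)=-u_3(\delta_3+\ii\delta_4)=\tfrac23\bar\kappa,\qquad|\kappa|=1 .
\]
So $\delta_j=\pm\frac23\re(\kappa u_j)$, with the upper sign for $j=1,2$ and the lower sign for $j=3,4$. The corresponding value of $g$ is $2\re((\ell\pm\kappa)u_j)$. The four equations $gg'=T$ become
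\begin{equation}\label{eq:kappa}
2\re\bigl((\ell\pm\kappa)\overline{(\ell'\pm\kappa)}\bigr)=T,\qquad \re\bigl((\ell\pm\kappa)(\ell'\pm\kappa)u_j^2\bigr)=0 .
\end{equation}
The first of these gives
\begin{equation}\label{eq:T}
\re\bigl((\ell+\ell')\bar\kappa\bigr)=0,\qquad T=2(1-X^2+YY').
\end{equation}
If $\ell'=-\ell$, then $T=2(1-|\ell|^2)=(1-|\ell|^2)^2$, which forces $T=0$. So $\ell+\ell'$ is nonzero and purely imaginary, and $\kappa=\pm1$. Interchanging the two pairs of indices if necessary, we get $\kappa=1$.

By \eqref{eq:kappa}, $(\ell\pm1)(\ell'\pm1)\ne0$. Fix $\alpha,\beta$ of modulus one, independent of $l$, with
\begin{equation}\label{eq:ab}
\re\bigl((\ell+1)(\ell'+1)\alpha\bigr)=\re\bigl((\ell-1)(\ell'-1)\beta\bigr)=0 .
\end{equation}
Then $u_1^2=\pm\alpha$ and $u_3^2=\pm\beta$. After transpositions within the pairs,
\[
\sqrt3\,(q_j^*p_l)_j=(\alpha,-\alpha,\beta,-\beta),\qquad 3\,(q_j^*q_l)_j=(1+\alpha,\,1-\alpha,\,-1-\beta,\,-1+\beta).
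\]
Put $a=(\alpha+\beta)/2$ and $b=(\alpha-\beta)/2$, so that $|a|^2+|b|^2=1$ and $\bar ab=-a\bar b$. We have shown that $A_l=U_lA$ for $5\le l\le16$, where $U_l\in G$ and
\[
A=[\,p\ q\,],\qquad p=(a,b,0),\qquad \sqrt3\,q=e+(b,a,1).
\]
The twelve $U_l$ are distinct, by Proposition~\ref{prop:planes}(b).

For signs with $\epsilon_1\epsilon_2\epsilon_3=1$, the map $(v_1,v_2,v_3)\mapsto(\epsilon_1v_3,\epsilon_2v_1,\epsilon_3v_2)$ of $e^\perp$ defines an element $U\in G$ of order three. The subgroup it generates has only eight cosets, so $U_l^{-1}U_m=U$ for some $l\ne m$. Therefore
\[
\Gamma=A^*UA=\begin{bmatrix}\epsilon_2a\bar b&(\epsilon_1\bar a+\epsilon_2|b|^2)/\sqrt3\\ (\epsilon_2|a|^2+\epsilon_3b)/\sqrt3&(1+\epsilon_1\bar b+\epsilon_2\bar ab+\epsilon_3a)/3\end{bmatrix}
\]
has the form in Proposition~\ref{prop:planes}(b), for each of the four choices of signs. Expanding gives $3\det\Gamma=-\epsilon_1b-2\epsilon_2\bar ab-\epsilon_3\bar a$. Averaging $|3\det\Gamma|^2=1$ over the four choices gives $1+4|ab|^2=1$, so $ab=0$.

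Put $z=\epsilon_3a$ if $b=0$, and $z=\epsilon_1\bar b$ if $a=0$. Since $\Gamma$ is a multiple of a Hermitian matrix, the number
\[
27\,\Gamma_{22}^2\,\overline{\Gamma_{12}\Gamma_{21}}=(1+z)^2z=z^2|1+z|^2
\]
is real and nonnegative. Choosing the signs so that $z\ne-1$, we see that $z$ is real. Hence $\alpha=\pm1$, and \eqref{eq:ab} gives $1-X^2-YY'=0$. Together with \eqref{eq:T}, this proves \eqref{eq:final}.

\medskip
\emph{Case 2: $\dim V=2$.} By minimality, neither the $p_j$ in $V$ nor those in $V^\perp$ lie on a pair of orthogonal lines. Let $J$ be the set of the eight indices with $p_j\in V$.

Let $j\in J$. By \eqref{eq:cross}, the component of $q_j$ in $V^\perp$ has squared norm $\frac14\cdot\frac83=\frac23$, and its direction is unbiased to every $p_l\in V^\perp$. Its Bloch vector is thus orthogonal to theirs, and theirs span at least a plane. So there is an orthonormal basis $w_1,w_2$ of $V^\perp$ such that, after rephasing, this component is $\sqrt{2/3}\,w_{n(j)}$ with $n(j)\in\{1,2\}$. We call $n(j)$ the \emph{class} of $j$. In the same way, $V$ has an orthonormal basis that is unbiased to all $p_j$ with $j\in J$. In that basis
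\[
p_j=\frac{(\alpha_j,\beta_j)}{\sqrt2},\qquad q_j=\varphi_j\frac{(\alpha_j,-\beta_j)}{\sqrt6}+\sqrt{\tfrac23}\,w_{n(j)},\qquad |\alpha_j|=|\beta_j|=|\varphi_j|=1 .
\]
For distinct $j,k\in J$ write $(\bar\alpha_j\alpha_k,\bar\beta_j\beta_k)=\mu(e^{\ii\psi},e^{-\ii\psi})$ with $|\mu|=1$. Let $\chi=1$ if $j,k$ have the same class, and $\chi=0$ otherwise. Then
\[
A_j^*A_k=\mu\begin{bmatrix}\cos\psi&\ii\varphi_k\sin\psi/\sqrt3\\ \ii\bar\varphi_j\sin\psi/\sqrt3&(\bar\varphi_j\varphi_k\cos\psi+2\chi\bar\mu)/3\end{bmatrix}.
\]
We apply Proposition~\ref{prop:planes}(b) to this matrix.

Suppose that $\cos\psi\sin\psi\ne0$. Then $u_{jk}=\pm\mu$, so the matrix in brackets is Hermitian and $\varphi_k=-\varphi_j$. Its determinant is then $(-1+2\chi\bar\mu\cos\psi)/3$, so $\chi=0$. Hence within one class the $p_j$ are pairwise parallel or orthogonal.

If $p_j,p_k$ are parallel and $\chi=1$, we take $\psi=0$ and get $A_j^*A_k=\diag(\mu,(\mu\bar\varphi_j\varphi_k+2)/3)$. The modulus of the determinant forces $\mu\bar\varphi_j\varphi_k=-1$. Then $u_{jk}=\pm1$ and $\mu=-1$. Thus $p_k=-p_j$ and $A_j^*A_k=\diag(-1,\frac13)$.

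It follows that each class has at most four members, and so exactly four. Its vectors $p_j$ have the form $\pm p,\pm p'$ with $p\perp p'$. The two classes use different pairs of lines, so $\cos\psi\sin\psi\ne0$ whenever $\chi=0$. Hence $\varphi_j$ is constant on each class, with opposite values on the two classes. Choose the common phase of the $p_j$ so that $\varphi_j=1$ on the first class.

Fix $j$ in the first class and let $k$ vary in $J$. Up to sign, the matrices $h_{jk}$ include
\[
\begin{bmatrix}-1&0\\0&\frac13\end{bmatrix},\qquad
\begin{bmatrix}0&\pm\frac1{\sqrt3}\\ \pm\frac1{\sqrt3}&\frac23\end{bmatrix},\qquad
\begin{bmatrix}\cos\psi&-\frac{\ii}{\sqrt3}\sin\psi\\ \frac{\ii}{\sqrt3}\sin\psi&-\frac13\cos\psi\end{bmatrix}.
\]
The second comes from the two indices of the first class with $p_k\perp p_j$, and both signs occur. The third comes from the second class. It occurs for two values of $\psi$ that differ by $\pi/2$, one for each line. The equations $gg'=T$ now read
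\begin{gather*}
(|\ell|^2-1)(|\ell'|^2-1)=T,\qquad 4(1\pm X)(1\pm X')=T,\\
\bigl((|\ell|^2-1)\cos\psi-2Y\sin\psi\bigr)\bigl((|\ell'|^2-1)\cos\psi-2Y'\sin\psi\bigr)=T .
\end{gather*}
The second gives $X'=-X$ and $T=4(1-X^2)$. Adding the third for the two values of $\psi$ gives $T+4YY'=2T$. This proves \eqref{eq:final}.
\end{proof}

\begin{theorem}\label{thm:four}
Let $d=4$ and $-\frac1{15}\le t\le\frac15$. Then $\ebr(\Phi_t)=16$ if and only if $t\in\{0,\frac15\}$. In particular, Conjecture~\ref{conj} is false, even without the continuity requirement.
\end{theorem}

\begin{proof}
We have already noted the case $t=0$. The case $t=\frac15$ follows from the main theorem of Ref.~\cite{PPPR} and the existence of a SIC POVM in $\bb C^4$ \cite{Zauner}. For any other $t$, equality would give a family $(A_j)$ as in Proposition~\ref{prop:planes}. By Propositions~\ref{prop:irr} and~\ref{prop:red}, no such family exists.
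\end{proof}

\section{Further bounds in low dimensions}\label{sec:low}
Let $W$ run over the two-qubit Pauli matrices if $d=4$, or over the discrete Weyl matrices if $d=3$. For unit vectors $x,y\in\bb C^d$ put
\[
\Psi_{x,y}(X)=\frac1d\sum_W(Wx)(Wy)^*X(Wy)(Wx)^* .
\]
The matrices $W$ form an orthogonal basis of $\bb M_d$, on which conjugation by the $W$'s acts through distinct characters. Expanding $xx^*$ in this basis and using the orthogonality of characters gives
\begin{equation}\label{eq:cov}
\Psi_{x,y}(W)=\overline{(x^*Wx)}\,(y^*Wy)\,W .
\end{equation}
We take $x$ and $y$ of the form $\alpha e+\beta f$, where $e=(1,0,\dots,0)^T$ and $f=(1,\dots,1)^T/\sqrt d$.

\begin{prop}
If $d=4$ and $0<t<\frac15$, then $17\le\ebr(\Phi_t)\le20$.
\end{prop}

\begin{proof}
The lower bound is Theorem~\ref{thm:four}. Let $(\alpha,\beta)$ have coordinates $a$ satisfying \eqref{eq:adm}, so that $x$ is a unit vector. As in Proposition~\ref{prop:had}, $x^*Wx=a_1$ for the three diagonal $W\neq\bb I_4$. For each non-diagonal $W$ it is one of $a_2,\pm a_3,\pm a_4$, the choice depending only on $W$.

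Put $\tau=4t/(3+t)\in(0,\frac14)$. The polynomial $z^2-\frac13(2+4\tau)z+\tau$ has positive roots $u,v$, with $u+v<1$ and $(2-3u)(2-3v)=\tau$. So $u,v<\frac23$. Let $x$ have coordinates
\[
\bigl(1-2u,\ u,\ -u,\ \sqrt{u(2-3u)}\bigr),
\]
which satisfy \eqref{eq:adm}, and define $y$ likewise from $v$. By \eqref{eq:cov}, $\Psi_{x,y}$ multiplies each non-diagonal $W$ by $\tau$, and each diagonal $W\ne\bb I_4$ by $(1-2u)(1-2v)=(4\tau-1)/3$.

Let $\Delta$ be the channel that keeps only the diagonal of a matrix. It has four rank one Kraus operators, and $\Psi_{x,y}+\frac{1-\tau}3\Delta=\frac{4-\tau}3\Phi_t$.
\end{proof}

Yakymenko \cite{Yak} suggested that in dimensions two and three the equality $\ebr(\Phi_t)=d^2$ extends to negative $t$. For $d=2$ this holds because every separable two-qubit state has length at most four \cite{STV}. It also holds for $d=3$.

\begin{prop}
If $d=3$ and $-\frac18\le t<0$, then $\ebr(\Phi_t)=9$.
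\end{prop}

\begin{proof}
Let $\omega=e^{2\pi\ii/3}$ and $\zeta=2\alpha\bar\beta/\sqrt3$. Up to phases that depend only on $W$, the values of $x^*Wx$ for $W\ne\bb I_3$ are
\[
c_1=|\alpha|^2+\re\zeta,\qquad c_2=|\beta|^2+\re\zeta,\qquad c_3=\re(\omega\zeta),\qquad c_4=\re(\bar\omega\zeta),
\]
and their sum is $\|x\|^2$. Every real quadruple with
\begin{equation}\label{eq:three}
\sum_mc_m=1,\qquad\sum_{m<n}c_mc_n=0
\end{equation}
arises in this way. Indeed, $\sum_mc_m^2=1$, so all $c_m\le1$. The numbers $c_3,c_4$ determine $\zeta$, and
\[
\tfrac34|\zeta|^2=c_3^2+c_3c_4+c_4^2=(1-c_1)(1-c_2).
\]
So we may take $|\alpha|^2=1-c_2$ and $|\beta|^2=1-c_1$, with a suitable relative phase.

The function $u\mapsto u(3u-2)/(4u-3)$ equals $-\frac18$ at $u_0=(1-\sqrt3)/4$ and vanishes at $0$. So it equals $t$ for some $u\in[u_0,0)$. Let $c_1=c_2=u$, and let $c_3,c_4$ be the roots of $z^2-(1-2u)z+u(3u-2)$. They are nonzero, and they are real because $1+4u-8u^2\ge0$. Then \eqref{eq:three} holds and $\sum_m1/c_m=1/t$.

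The numbers $t/c_m$ also satisfy \eqref{eq:three}, because their second elementary symmetric function is a multiple of that of the $c_m$. Choosing $x$ and $y$ for these two quadruples, we get $\Psi_{x,y}=\Phi_t$ from \eqref{eq:cov}.
\end{proof}

Together with the case $d=3$, $t\ge0$ from Ref.~\cite{PPPR}, these results give the following.

\begin{cor}
Let $2\le d\le4$ and $\frac{-1}{d^2-1}\le t\le\frac1{d+1}$. Then $\ebr(\Phi_t)=d^2$ if and only if $d\le3$ or $t\in\{0,\frac1{d+1}\}$.
\end{cor}

We do not know the exact value of $\ebr(\Phi_t)$ for $d=4$ and $t\notin\{0,\frac15\}$, nor whether $2$, $3$ and $8$ are the only dimensions in which Conjecture~\ref{conj} holds.

\end{document}
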